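\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Long-time stability and convergence of the planar lattice BGK scheme with bounce-back walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the standard D2Q9 lattice BGK scheme, with quadratic equilibrium and bounce-back walls, for forced flow in a bounded planar domain. This scheme has no $H$-theorem. We prove that it is nevertheless nonlinearly stable for all time, uniformly in the mesh size, for every relaxation parameter in $(0,2)$, every $L^2$ force, and all data of bounded energy and small amplitude. Under mesh refinement it converges to the Navier--Stokes solution for arbitrary $L^2$ initial velocities. If its two spurious invariants vanish in the limit, its orbits approach the global attractor, and its time averages accumulate only at invariant measures.
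\end{abstract}

\noindent\textbf{Key words.} Lattice Boltzmann method, nonlinear stability, volume constraint, staggered invariants, global attractor

\noindent\textbf{AMS subject classifications.} 65M12, 76M28, 76D05, 37L30

\section{Introduction}

The lattice Boltzmann method is among the most widely used solvers for incompressible flow. It is local and explicit, and it treats complicated walls by a one-line rule. It is routinely started from data that do not fit the boundary conditions, and then run for very long times to collect statistics. This paper asks whether such use can be justified for the scheme in its textbook form.

The target is the Navier--Stokes system in a bounded domain $\Omega\subset\R^2$,
\begin{equation}\label{eq:ns}
\p_tu+\dv(u\otimes u)+\nabla p=\nu\Delta u+F,\qquad \dv u=0,\qquad u|_{\p\Omega}=0,
\end{equation}
with a time-independent force $F\in L^2(\Omega)^2$. The D2Q9 scheme \cite{QDL} uses the nodes $\Omega_h=\Omega\cap h\Z^2$, the time step $\tau=h^2$, and the velocities $c\in\{-1,0,1\}^2$. The weights are $w_c=\frac49,\frac19,\frac1{36}$ for $|c|^2=0,1,2$. Populations $f_c^n(x)$ define a density $\rho$, a velocity $v$ and an equilibrium by
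\[
\rho=\sum_cf_c,\qquad h\rho v=\sum_cc f_c,\qquad f_c^{\rm eq}=w_c\rho\Big(1+3h\,c\cdot v+h^2\big(\tfrac92(c\cdot v)^2-\tfrac32|v|^2\big)\Big).
\]
A step consists of a collision followed by streaming with bounce-back:
\begin{gather}
f_c^{*}=f_c-\omega(f_c-f_c^{\rm eq})+3h^3w_c\,c\cdot F_h,\label{eq:coll}\\
f_c^{n+1}(x+hc)=f_c^{*n}(x)\ \text{ if }x+hc\in\Omega_h,\qquad f_{-c}^{n+1}(x)=f_c^{*n}(x)\ \text{ otherwise.}\label{eq:stream}
\end{gather}
Here $F_h$ is the cell average of $F$, the parameter $\omega\in(0,2)$ is fixed, and $\nu=(2-\omega)/(6\omega)$.

The closest earlier result is that of Junk and Yang \cite{JYa}. They combine an asymptotic expansion about a smooth solution with linear weighted $L^2$ stability \cite{JYo09}. This gives convergence on bounded time intervals, in periodic domains and in specific bounded ones. Koike \cite{Ko} recently obtained optimal error estimates with bounce-back for the linear Stokes equations. The limits in \cite{JYo03,Gu} concern models that are continuous in space and time, with regular data, and \cite{SK} concerns consistency. For several conventional discretizations, attractors and stationary statistics are known to converge \cite{HLR,Wa}. We know of no published result for \eqref{eq:coll}--\eqref{eq:stream} that covers either finite-energy data or forced flow on an infinite time interval.

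There are two obstacles. First, the polynomial equilibrium admits no $H$-theorem \cite{YL}. Entropic schemes \cite{KFO} restore one, but they change the collision. Second, the scheme conserves two unphysical \emph{staggered momenta}, a phenomenon known from lattice gases \cite{Za}. Its dissipation therefore does not control the velocity gradient.

We leave the scheme unchanged and prove the following.
\begin{itemize}
\item Data of bounded energy that are uniformly close to the rest state $w$ stay so forever, with constants independent of $h$ (Theorem~\ref{thm:stab}). Neither $F$ nor the Reynolds number has to be small.
\item For every $L^2$ initial velocity the scheme converges to the solution of \eqref{eq:ns}. The convergence is strong if that velocity is solenoidal and tangent to the wall (Theorem~\ref{thm:conv}(a)).
\item At large times the scheme follows trajectories on the global attractor, and its time averages accumulate only at invariant measures (Theorem~\ref{thm:conv}(b),(c)).
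\end{itemize}

Two of our estimates have counterparts in the analysis of a nonlocal Stokes system by Du and Shi \cite{DS}. They set the velocity to zero in a wall layer, and this \emph{volume constraint} adds a boundary penalty to the nonlocal energy. They also relax incompressibility by a quadratic form in pressure differences, which vanishes in the limit but stabilizes the pressure. We show that both devices are hidden in the dissipation of the lattice scheme (Lemma~\ref{lem:link}). Bounce-back is a volume constraint for the sum of two consecutive velocities. Averaging over $1/h$ steps exposes the pressure form. What these two estimates miss is exactly the staggered field. We show that in the limit this field solves scalar Fokker--Planck equations, which force it to vanish.

Section~2 fixes the assumptions and collects basic estimates. Section~3 proves stability, and Section~4 treats the limit $h\to0$. Section~5 discusses the scope of the results.

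\section{The scheme with related assumptions and estimates}

\subsection{Notation and assumptions}

\begin{assumption}\label{ass}
$\Omega$ is a bounded connected Lipschitz domain, and there is $\delta_0>0$ with the following property. For each $x\in\Omega$, at least three of the four directions $c\in\{e_1,e_2,e_1+e_2,e_1-e_2\}$ are \emph{free} at $x$, meaning that $x+[0,\delta_0]c$ or $x-[0,\delta_0]c$ lies in $\Omega$.
\end{assumption}

This holds for every $C^1$ domain, since at most one of the four directions makes an angle below $\pi/8$ with a given tangent. It also holds for axis-parallel rectangles, with or without $C^1$ obstacles inside.

A pair $(x,c)$ with $x\in\Omega_h$ is an \emph{interior link} if $x':=x+hc\in\Omega_h$, and a \emph{cut link} otherwise. The case $c=0$ counts as interior. Lattice functions are extended by zero and regarded as constant on the cells $[n\tau,(n+1)\tau)\times(x+[-\frac h2,\frac h2)^2)$. We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\ip XY=h^2\sum_xX\cdot Y$. The norm $\|\cdot\|_{\rm int}$ counts only nodes of $\Omega_h$ farther than $4h$ from $\p\Omega$. We set $\delta_cX=(X(\cdot+hc)-X)/h$ and $\nabla_h=(\delta_{e_1},\delta_{e_2})$. For vectors indexed by $c$ we use $|g|^2=\sum_cw_cg_c^2$.

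Constants $C_0$ depend only on $\Omega$ and $\omega$. Constants $C$ may also depend on $F$ and on an energy bound $R$. The mesh size is always small in terms of these quantities.

Let $\bH$ and $\bV$ be the closures of the solenoidal test fields in $L^2$ and $H^1_0$, and let $P$ be the projection onto $\bH$. We use the following classical facts \cite{Te1,Te2,BPS}. For each datum in $\bH$, \eqref{eq:ns} has a unique weak solution in $L^\infty_{\rm loc}\bH\cap L^2_{\rm loc}\bV$. It is continuous in $\bH$ and satisfies the energy equality. The solution semigroup $\Phi_t$ is continuous. It has a compact global attractor $\cA$, which is the union of the complete bounded trajectories.

\subsection{Scaled variables and invariants}

Define $g,g^*,k,k^*$ by $f=w(1+hg)$, $f^*=w(1+hg^*)$, $f-f^{\rm eq}=h^2wk$ and $f^*-f^{\rm eq}=h^2wk^*$. Put
\[
r=(\rho-1)/h,\qquad m=\rho v,\qquad B_c=\rho\big(\tfrac92(c\cdot v)^2-\tfrac32|v|^2\big).
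\]
Then
\begin{equation}\label{eq:g}
g=r+3c\cdot m+h(B+k),\qquad g^*=g+h(k^*-k),\qquad k^*=(1-\omega)k+3h\,c\cdot F_h.
\end{equation}
We call $h\|g\|_\infty$ the \emph{amplitude}. The weights satisfy $\sum w_cc_\alpha c_\beta=\frac13\delta_{\alpha\beta}$ and $\sum w_cc_\alpha c_\beta c_\lambda c_\mu=\frac19(\delta_{\alpha\beta}\delta_{\lambda\mu}+\delta_{\alpha\lambda}\delta_{\beta\mu}+\delta_{\alpha\mu}\delta_{\beta\lambda})$. Hence $B$ and $k$ are orthogonal to $1,c_1,c_2$, and $\sum w_c\,c\otimes c\,B_c=\rho v\otimes v$. We write $g^\perp$ for the part of $g$ orthogonal to $1,c_1,c_2$.

Streaming permutes the pairs $(x,c)$ and preserves the weights, so $\int r^n$ is conserved. Let
\[
\sigma_\alpha^n(x)=(-1)^{n+x_\alpha/h},\qquad I^n_\alpha=\int\sigma^n_\alpha m^n_\alpha\qquad(\alpha=1,2).
\]
The product $\sigma_\alpha c_\alpha$ is unchanged along both kinds of links. Thus $I_\alpha^{n+1}=I_\alpha^n+\tau\int\sigma^n_\alpha F_{h,\alpha}$. The increments alternate in sign, so
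\begin{equation}\label{eq:inv}
|I^n_\alpha-I^0_\alpha|\le C\tau\qquad\text{for all }n.
\end{equation}

\subsection{Related estimates}

We use the entropy of \cite{KFO}, although the scheme can increase it:
\[
\cH(f)=\sum_c\Big(f_c\log\frac{f_c}{w_c}-f_c+w_c\Big),\qquad E^n=\sum_{x\in\Omega_h}\cH(f^n(x)).
\]
Set $\gamma=\omega(2-\omega)/2$ and $a=h^{-1}\log\rho-\frac32h|v|^2$.

\begin{lemma}\label{lem:ent}
There is $\eta_*>0$ such that the following holds at every node where $h|g|\le\eta_*$. The populations $f$ and $f^*$ are positive, $\cH(f)=\frac12h^2|g|^2(1+O(h|g|))$, and
\begin{equation}\label{eq:comp}
|r-a|+|m-v|\le C_0h|g|^2,\qquad |g|\le C_0(|a|+|v|+h|k|),\qquad |g^*|\le C_0(|g|+\tau|F_h|).
\end{equation}
Moreover $\log(f_c/w_c)=h(a+3c\cdot v)+h^2\xi_c$ and $\log(f^*_c/w_c)=h(a+3c\cdot v)+h^2\xi^*_c$, where
\begin{equation}\label{eq:xi}
|\xi-k|+|\xi^*-(1-\omega)k|\le C_0h|g|(|k|+|v|^2)+C_0h|F_h|.
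\end{equation}
If $h\|g^n\|_\infty\le\eta_*$, then
\begin{equation}\label{eq:ent}
\frac{E^{n+1}-E^n}\tau+\gamma\|k^n\|^2=3\ip{F_h}{v^n}+\int\Theta^n,\qquad|\Theta|\le C_0h(1+|g|)(|k|^2+|v|^4+|F_h|^2).
\end{equation}
\end{lemma}

\begin{proof}
We have $|v|+h|k|\le C_0|g|$ and $h\|F_h\|_\infty\le\|F\|$. The first claims follow from \eqref{eq:g} and Taylor's formula. Next,
\[
\log(f_c^{\rm eq}/w_c)=\log\rho+3h\,c\cdot v-\tfrac32h^2|v|^2+O(h^3|v|^3),\qquad \log(f_c/f_c^{\rm eq})=h^2k_c(1+O(h|g|)).
\]
The same computation for $f^*$ gives \eqref{eq:xi}. Finally, for some $\hat f$ between $f$ and $f^*$,
\[
\cH(f^*)-\cH(f)=\sum_c(f_c^*-f_c)\log\frac{f_c}{w_c}+\sum_c\frac{(f^*_c-f_c)^2}{2\hat f_c},\qquad f^*-f=h^2w(-\omega k+3h\,c\cdot F_h).
\]
Since $k$ is orthogonal to $a+3c\cdot v$, the right side equals $h^4\big((-\omega+\frac12\omega^2)|k|^2+3F_h\cdot v+\Theta\big)$. Streaming does not change the total entropy.
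\end{proof}

The next lemma is proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{lem:ineq}
Let $X:\Omega_h\to\R^2$, extended by zero.
\begin{itemize}
\item[(i)] $\|X\|+\|\nabla_hX\|\le C_0\sum_c\|c\cdot\delta_cX\|$.
\item[(ii)] If $\big||c\cdot X(x')|-|c\cdot X(x)|\big|\le hQ(x)$ on all interior links, then $\|X\|_4^4\le C_0\|X\|^2(\|X\|^2+\|Q\|^2)$.
\item[(iii)] If $\|X\|_4^4\le C_0\|X\|^2(\|X\|^2+q^2)$ and $\|\nabla_hX\|_{\rm int}\le C_0q$, then $\|X\|\le C_0'(q+|\int X|)$.
\end{itemize}
Parts (ii) and (iii) apply to a scalar $A$ through $X=(A,0)$.
\end{lemma}

\section{Stability of the scheme for all time}

\begin{theorem}\label{thm:stab}
Let Assumption~\ref{ass} hold, $\omega\in(0,2)$ and $F\in L^2(\Omega)^2$. For every $R_0>0$ there is $R>0$ with the following property. For every $\varepsilon>0$ there are $\eta_0,h_0>0$ such that, if
\[
h<h_0,\qquad\|g^0\|\le R_0,\qquad h\|g^0\|_\infty\le\eta_0,
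\]
then the scheme is defined for all $n\ge0$, its populations are positive, and
\[
\sup_{n\ge0}\|g^n\|\le R,\qquad\sup_{n\ge0}h\|g^n\|_\infty\le\varepsilon.
\]
\end{theorem}

The proof needs four lemmas. The first is linear. Let $A$, $W$ and $Q\ge0$ be scalar, vector and scalar lattice functions on the steps $n_1\le n\le n_2$, and put $L_c=A+3c\cdot W$. We call $(A,W,Q)$ \emph{linked} if
\begin{align*}
|L_c^{n+1}(x')-L^n_c(x)|&\le h\big(Q^n(x)+Q^{n+1}(x')\big)&&\text{on interior links},\\
|L_{-c}^{n+1}(x)-L^n_c(x)|&\le h\big(Q^n(x)+Q^{n+1}(x)\big)&&\text{on cut links}.
\end{align*}
For $n\ge n_1+2$ define
\[
Y^n=\tfrac14(W^n-2W^{n-1}+W^{n-2}),\qquad\bar W=W-Y,\qquad Z_\alpha=\sigma_\alpha Y_\alpha,
\]
and put $q^n=\sum_{j=0}^2\|Q^{n-j}\|$ and $p^n=\sum_{j=0}^2\|W^{n-j}\|$.

\begin{lemma}\label{lem:link}
A linked triple satisfies
\begin{gather}
\|\bar W^n\|+\|\nabla_h\bar W^n\|+\|\nabla_hZ^n\|_{\rm int}\le C_0q^n,\label{eq:H1}\\
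\|W^n\|_4^4+\|Z^n\|_4^4\le C_0(p^n)^2\big((p^n)^2+(q^n)^2\big).\label{eq:L4}
\end{gather}
Moreover, if $\chi^n=e^{\kappa n\tau}$ with $0\le\kappa\le1$, then
\begin{multline}\label{eq:poin}
\tau\sum_n\chi^n\big(\|A^n\|^2+\|W^n\|^2\big)\le C_0\tau\sum_n\chi^n\|Q^n\|^2+C_0\tau\sum_{n\ge n_1+2}\chi^n\Big(\Big|\int A^n\Big|^2+\Big|\int Z^n\Big|^2\Big)\\
+C_0h\,\chi^{n_2}\max_n\big(\|A^n\|^2+\|W^n\|^2\big).
\end{multline}
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $C_0h$ times the sum of $Q$ over the nodes and steps involved. Let $U^n=W^n+W^{n+1}$ and $D^n=W^n-W^{n+1}$. The link $c=0$ gives
\begin{equation}\label{eq:r0}
A^{n+1}\approx A^n.
\end{equation}
Add and subtract the relations for an interior link $(x,c)$ and its reverse $(x',-c)$. With \eqref{eq:r0} we get
\begin{gather}
c\cdot\big(U^n(x')-U^n(x)\big)\approx0,\label{eq:r1}\\
(A^n+A^{n+1})(x')-(A^n+A^{n+1})(x)\approx3c\cdot\big(D^n(x)+D^n(x')\big).\label{eq:r2}
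\end{gather}

\emph{The volume constraint.} On a cut link, \eqref{eq:r0} gives $c\cdot U^n(x)\approx0$. This is \eqref{eq:r1} for the extension of $U^n$ by zero. So \eqref{eq:r1} holds on all of $h\Z^2$. Since $\bar W^n=\frac14(3U^{n-1}-U^{n-2})$, Lemma~\ref{lem:ineq}(i) gives the bound for $\bar W$.

\emph{The staggered part.} Subtracting \eqref{eq:r2} at two consecutive steps gives
\begin{equation}\label{eq:r3}
c\cdot\big(Y(x)+Y(x')\big)\approx0\qquad\text{on interior links}.
\end{equation}
The choice $c=e_\alpha$ controls $\delta_{e_\alpha}Z_\alpha$. Now take a lattice square with lower left corner $x$ and all corners in $\Omega_h$. Put $d_1=Y_1(x+he_2)-Y_1(x)$ and $d_2=Y_2(x+he_1)-Y_2(x)$. Combined with the four sides, the two diagonals give $d_1+d_2\approx0$ and $d_1-d_2\approx0$. This controls the remaining differences of $Z$ and proves \eqref{eq:H1}.

By \eqref{eq:r1} and \eqref{eq:r3}, Lemma~\ref{lem:ineq}(ii) applies to $\bar W$ and to $Y$. This gives \eqref{eq:L4}. Lemma~\ref{lem:ineq}(iii), applied to $Z$, then gives
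\begin{equation}\label{eq:W}
\|W^n\|\le C_0\Big(q^n+\Big|\int Z^n\Big|\Big).
\end{equation}

\emph{The pressure form.} Let $J=\lfloor1/h\rfloor$ and $\tilde A=\frac1{2J}\sum_{j=n}^{n+J-1}(A^j+A^{j+1})$. When \eqref{eq:r2} is averaged over these steps, its right side telescopes. Hence
\begin{equation}\label{eq:press}
\Big(\sum_{\text{interior links}}|\tilde A(x')-\tilde A(x)|^2\Big)^{1/2}\le C_0\Big(\|W^n\|+\|W^{n+J}\|+h\sum_{j=n}^{n+J}\|Q^j\|\Big).
\end{equation}
By \eqref{eq:r0}, $\|A^n-\tilde A\|\le C_0h\sum_{j=n}^{n+J}\|Q^j\|$. By Lemma~\ref{lem:ineq}(ii),(iii), $\|A^n\|$ is therefore bounded by the right side of \eqref{eq:press} plus $C_0|\int A^n|$. Square this bound, sum over $n_1+2\le n\le n_2-J$, and use \eqref{eq:W}. The remaining $J+2$ steps give the last term of \eqref{eq:poin}.
\end{proof}

\begin{remark}
The pressure corresponding to $\tilde A$ is $\tilde A/(3h)$. The square of the left side of \eqref{eq:press} is thus a multiple of $h^2\sum|p(x')-p(x)|^2$. This is the lattice version of the relaxation energy in \cite{DS}, and of the stabilization in \cite{BP}.
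\end{remark}

Call a run \emph{$(R,\eta)$-controlled up to $N$} if $\|g^n\|\le R$ and $h\|g^n\|_\infty\le\eta\le\eta_*$ for all $n<N$. Take logarithms in \eqref{eq:stream} and use Lemma~\ref{lem:ent}. On the steps $n<N$, the triple $(a,v,Q)$ is then linked, with
\begin{equation}\label{eq:Q}
Q=C_0\big(|k|+\eta|v|^2+h|F_h|\big).
\end{equation}
We denote its fields $\bar W$ and $Z$ by $\bar v$ and $z$, so that $v_\alpha=\bar v_\alpha+\sigma_\alpha z_\alpha$. By \eqref{eq:inv} and \eqref{eq:comp},
\begin{equation}\label{eq:means}
\Big|\int a^n-\int r^0\Big|+\Big|\int z^n_\alpha-I_\alpha^0\Big|\le Ch.
\end{equation}

\begin{lemma}\label{lem:diss}
For each $R$ there is $\eta_1>0$ such that a run which is $(R,\eta_1)$-controlled up to $N$ satisfies
\[
\tau\sum_{n_1\le n<n_2}\big(\|k^n\|^2+\|v^n\|_4^4\big)\le C\qquad\text{whenever }n_2\le N\text{ and }(n_2-n_1)\tau\le2 .
\]
\end{lemma}

\begin{proof}
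Denote the two sums by $\mathcal K$ and $\mathcal V$. At the first two steps use $\tau\|v\|_4^4\le(h\|v\|_\infty)^2\|v\|^2\le C$. At the others use \eqref{eq:L4} and \eqref{eq:Q}. This gives $\mathcal V\le C(1+\mathcal K+\eta_1^2\mathcal V)$. By \eqref{eq:ent}, $\gamma\mathcal K\le C+C(\eta_1+h)(\mathcal K+\mathcal V)$. For small $\eta_1$ and $h$ the terms on the right are absorbed.
\end{proof}

It remains to show that energy cannot gather at the lattice scale. Let $\mathcal T$ be the streaming isometry, and let $Sg=\mathcal T(g-\omega g^\perp)$ be the linearized step. Then
\begin{equation}\label{eq:duh}
\|Sg\|^2=\|g\|^2-2\gamma\|g^\perp\|^2,\qquad g^{n+1}=Sg^n+\mathcal T\big(\omega hB^n+3\tau\,c\cdot F_h\big).
\end{equation}

\begin{lemma}\label{lem:lin}
For each $\varepsilon>0$ there is $M(\varepsilon)\ge2$ such that $h\|S^ng\|_\infty\le\varepsilon\|g\|$ for all $g$, all $n\ge M(\varepsilon)$ and all sufficiently small $h$.
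\end{lemma}

\begin{proof}
Let $\|g\|=1$ and write $g^n=S^ng=A^n+3c\cdot W^n+g^{n\perp}$. The triple $(A,W,C_0|g^\perp|/h)$ is linked, and $\sum_n(hq^n)^2\le C_0$ by \eqref{eq:duh}.

We first prove a uniform bound of Katznelson--Tzafriri type \cite{KT}. By \eqref{eq:r0}, $g^{n+2}-g^n$ equals $3c\cdot(U^{n+1}-U^n)$ up to an error of norm $C_0hq^{n+2}$. On this field $S$ acts by streaming alone. So \eqref{eq:r1}, valid on both kinds of links, gives
\[
\|(S-1)(S^2-1)g^n\|\le C_0hq^{n+2}.
\]
The left side is nonincreasing in $n$. Hence $\|(S^2-1)^2g^n\|\le C_0n^{-1/2}$. For a contraction $T$, the identity $T^Ly-y=L(T-1)y+\sum_{j<L}(T^j-1)(T-1)y$ implies
\[
\|(T-1)y\|\le2\|y\|/L+L\|(T-1)^2y\|.
\]
With $T=S^2$ and $L\sim n^{1/4}$ we obtain $\|g^{n+2}-g^n\|\le C_0n^{-1/4}$.

Now \eqref{eq:duh} gives $\|g^{n\perp}\|^2\le C_0n^{-1/4}$. By \eqref{eq:L4},
\[
(h\|W^n\|_\infty)^4\le h^2\|W^n\|_4^4\le C_0(h^2+n^{-1/4}).
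\]
So $h|W^n|+h|g^{n\perp}|\le C_0\vartheta$ with $\vartheta=h^{1/2}+n^{-1/16}$. The link relations then give $h|A^n(x')-A^n(x)|\le C_0\vartheta$ on interior links. Averaging over $L\le\delta_0/h$ nodes in a free direction yields $h|A^n(x)|\le L^{-1/2}+C_0L\vartheta$. Choose $L$ large, and then $\vartheta$ small.
\end{proof}

\begin{lemma}\label{lem:smooth}
For each $R$ and $\varepsilon$ there is $M$ such that the following holds for small $h$. If a run is $(R,\eta_1)$-controlled up to $N\ge M$, then $h\|g^N\|_\infty\le\varepsilon$.
\end{lemma}

\begin{proof}
We split the solution into a linear part of small amplitude and a remainder of small energy, in the spirit of \cite{Ca}. Fix a large integer $\ell$. Put $M_1=1$, $\varepsilon_i=(\ell M_i)^{-1/2}$, $M_{i+1}=M_i+M(\varepsilon_i)$ and $M=M_{\ell+1}$. Take $h$ so small that $M\tau\le1/\ell$ and that Lemma~\ref{lem:lin} holds for $\varepsilon_1,\dots,\varepsilon_\ell$.

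By Lemma~\ref{lem:diss} there is $i\le\ell$ such that $n_0=N-M_{i+1}$ and $n_1=N-M_i$ satisfy
\[
\tau\sum_{n_0\le j<n_1}\|v^j\|_4^4\le C/\ell .
\]
For $n_0\le n\le N$ write $g^n=S^{n-n_0}g^{n_0}+e^n$, and put $X_n=1/\ell+\tau\sum_{n_0\le j<n}\|v^j\|_4^4$. Thus $X_{n_1}\le C/\ell$. Since $B=B^\perp$, \eqref{eq:duh} and Young's inequality give
\[
\|e^{n+1}\|^2\le\|e^n\|^2-\gamma\|e^{n\perp}\|^2+C\tau(\|B^n\|^2+1).
\]
Therefore
\begin{equation}\label{eq:e}
\|e^n\|^2+\sum_{n_0\le j<n}\|e^{j\perp}\|^2\le CX_n.
\end{equation}

Write $e=A+3c\cdot W+e^\perp$. The pair $(A,W)$ is linked with $Q=C_0(|e^\perp|/h+|B|+h|F_h|)$. So \eqref{eq:L4} and \eqref{eq:e} give $\tau\sum_{n_1\le j\le n}\|W^j\|_4^4\le CX_{n+1}^2$ for $n<N$. For $j\ge n_1$ the linear part has amplitude at most $R\varepsilon_i$. It contributes at most $C\varepsilon_i^2$ per step to $X$, and there are $M_i$ such steps. Hence, for $n_1\le n<N$,
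\[
X_{n+1}\le C_1/\ell+C_1X_{n+1}^2,\qquad X_{n+1}\le X_n+C_1X_n^2+C_1/\ell,
\]
where $C_1$ does not depend on $\ell$ and $X_{n_1}\le C_1/\ell$. The second inequality uses $\tau\|W^n\|_4^4\le C\|e^n\|^4$.

Let $\ell$ be large and suppose $X_n\le2C_1/\ell$. The second inequality gives $X_{n+1}\le4C_1/\ell$, and the first improves this to $2C_1/\ell$. By induction $X_N\le2C_1/\ell$. Since $h\|e^N\|_\infty\le\|e^N\|$, we conclude that $h\|g^N\|_\infty\le C\ell^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let the run be $(R,\eta)$-controlled up to $N$, with $\eta\le\eta_1$ and $R$ still to be chosen. Take $n_1<n_2\le N$ with $(n_2-n_1)\tau\le2$, and let sums run over $n_1\le n<n_2$. Lemma~\ref{lem:diss} and \eqref{eq:ent} give
\[
E^{n_2}-E^{n_1}+\gamma\tau\sum\|k^n\|^2\le3\|F\|\,\tau\sum\|v^n\|+C(\eta+h).
\]
By \eqref{eq:comp}, \eqref{eq:poin}, \eqref{eq:Q} and \eqref{eq:means},
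\[
\tau\sum\|g^n\|^2\le C_0\tau\sum\|k^n\|^2+C_0R_0^2+C(\eta+h).
\]
For $\eta$ and $h$ small in terms of $R$, these combine to
\begin{equation}\label{eq:abs}
E^{n_2}-E^{n_1}+\kappa_0\,\tau\sum E^n\le\Lambda:=C_0(1+\|F\|^2+R_0^2).
\end{equation}
Neither $\kappa_0>0$ nor $\Lambda$ depends on $R$.

Divide time into blocks of $\lceil1/\tau\rceil$ steps. If $E$ increases over a block, then by \eqref{eq:abs} it is at most $\Lambda/\kappa_0$ at some step of the block. It is then at most $\Lambda/\kappa_0+\Lambda$ at the end of the block. Hence $E^N\le R_0^2+2\Lambda+\Lambda/\kappa_0$. We choose $R^2$ to be four times this number, and then fix $\eta$. The amplitude at step $N$ is at most $C_0\eta$, so $\|g^N\|^2\le4E^N\le R^2$.

We may assume $\varepsilon\le\eta$. Take $M$ from Lemma~\ref{lem:smooth}. By \eqref{eq:comp}, the amplitude stays below $\varepsilon$ during the first $M$ steps if $\eta_0$ and $h$ are small. Thus a run that is $(R,\varepsilon)$-controlled up to $N$ is so up to $N+1$, for every $N$.
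\end{proof}

\section{Vanishing mesh size}

We now consider a sequence $h\to0$ of runs with
\begin{equation}\label{eq:hyp}
\sup_h\|g^0\|<\infty,\qquad h\|g^0\|_\infty\to0,\qquad\int r^0\to0,\qquad I^0_1,\,I^0_2\to0.
\end{equation}
By Theorem~\ref{thm:stab}, $\|g^n\|$ is bounded and $\sup_nh\|g^n\|_\infty\to0$. Lemma~\ref{lem:diss} holds on every time window. In particular $r-a$ and $m-v$ tend to zero in $L^\infty L^2$, while $B$ and $k$ are bounded in $L^2_{\rm loc}L^2$.

Place the origin of time at a step $n_h$. Either $n_h=0$ and $\mathcal I=[0,\infty)$, or $n_h\tau\to\infty$ and $\mathcal I=\R$. Along a subsequence, weakly in $L^2_{\rm loc}(\mathcal I;L^2)$,
\[
m\wk u,\qquad\sigma_\alpha m_\alpha\wk s_\alpha,\qquad k\wk K,\qquad\sigma_\alpha k\wk K^\alpha .
\]
Four lemmas about these limits lead to the main theorem. The general plan of passing to the limit from entropy bounds goes back to \cite{BGL}.

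\begin{lemma}\label{lem:stag}
We have $u\in L^\infty\bH\cap L^2_{\rm loc}\bV$ and $K_c=-\frac3\omega\,c\otimes c:\nabla u$. Also $z\to s$ strongly in $L^2_{\rm loc}L^2$, $s_\alpha\in L^\infty L^2\cap L^2_{\rm loc}H^1(\Omega)$, and $\int s_\alpha=0$. For all $\varphi\in H^1(\Omega)$,
\begin{equation}\label{eq:fp}
\frac d{dt}\int_\Omega s_\alpha\varphi=\int_\Omega\Big(s_\alpha(u+2u_\alpha e_\alpha)-\nu\nabla s_\alpha-\tfrac72\nu\,\p_\alpha s_\alpha\,e_\alpha\Big)\cdot\nabla\varphi .
\end{equation}
If $\mathcal I=[0,\infty)$, then $s_\alpha(0)$ is the weak limit of $\sigma_\alpha^0m_\alpha^0$.
\end{lemma}

\begin{proof}
\emph{Step 1: regularity.} By their definitions, $\bar v\wk u$ and $z\wk s$. By \eqref{eq:H1}, $s\in L^2_{\rm loc}H^1(\Omega)$ and $u\in L^2_{\rm loc}H^1(\R^2)$. Since $u$ vanishes outside $\Omega$, it has zero trace. On interior links,
\begin{equation}\label{eq:tr}
g_c^{n+1}(x')-g_c^n(x)=h(k^*_c-k_c)^n(x).
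\end{equation}
Divide by $h$ and test with a smooth function. If $r\wk r_\infty$, we get $c\cdot\nabla(r_\infty+3c\cdot u)=-\omega K_c$. Since $K$ is orthogonal to $1,c_1,c_2$, it follows that $\dv u=0$ and $\nabla r_\infty=0$. This gives the formula for $K$.

\emph{Step 2: an exact balance law.} Fix $\alpha$, and write $\sigma=\sigma_\alpha$ and $\mu^n=\sigma^nm^n_\alpha$. Let $1_c$ be the indicator of the nodes $x$ for which $(x,c)$ is interior, and put
\[
N_c^n(x)=\big(g^{*n}_c(x)-g_{-c}^{*n}(x')\big)/h.
\]
Let $\varphi\in C^\infty(\R^2)$. Cut links do not change $\ip\mu\varphi$. Pairing each interior link with its reverse gives
\begin{equation}\label{eq:bal}
\tau^{-1}\ip{\mu^{n+1}-\mu^n}\varphi=\ip{\sigma^nF_{h,\alpha}}\varphi+\tfrac12\sum_cw_cc_\alpha\ip{1_c\sigma^nN^n_c}{\delta_c\varphi}.
\end{equation}
For $\tilde\mu^n=\frac14(\mu^n+2\mu^{n-1}+\mu^{n-2})$ the force cancels:
\begin{equation}\label{eq:bal2}
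\tau^{-1}\ip{\tilde\mu^{n+1}-\tilde\mu^n}\varphi=\tfrac18\sum_cw_cc_\alpha\ip{1_cJ_c^n}{\delta_c\varphi},\qquad J^n_c=\sigma^n(N_c^n-2N_c^{n-1}+N_c^{n-2}).
\end{equation}

By \eqref{eq:g}, $g_c+g^*_{-c}=2g_0+hG_c$, where $G_c=9\rho(c\cdot v)^2+k_c+k^*_{-c}-2k_0$. Streaming gives $hN_c^{n-1}(x)=g^n_c(x')-g^n_{-c}(x)$. Hence
\[
N^{n-1}_c-N_c^n=\tfrac2h\big(g_0^n(x')-g_0^n(x)\big)+G^n_c(x')-G^n_{-c}(x).
\]
Take one more difference in time and use \eqref{eq:tr} with $c=0$. With $\zeta=(k_0^*-k_0)^{n-1}$,
\begin{equation}\label{eq:J}
\sigma^nJ^n_c=-2\big(\zeta(x')-\zeta(x)\big)+G_c^{n-1}(x')-G_c^n(x')-G_{-c}^{n-1}(x)+G^n_{-c}(x).
\end{equation}
So $1_cJ_c$ is bounded in $L^2_{\rm loc}L^2$, up to the wall.

It follows that $\ip{\tilde\mu}\varphi$ converges locally uniformly in time. Also $\tilde\mu-z_\alpha\to0$ in $L^\infty L^2$. Together with \eqref{eq:H1}, the Aubin--Lions argument gives $z\to s$ strongly in the interior, and \eqref{eq:L4} extends this to the wall. The zero mean follows from \eqref{eq:means}. By \eqref{eq:bal}, a single step changes $\ip\mu\varphi$ by $O(h)$, which identifies $s_\alpha(0)$.

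\emph{Step 3: the flux.} Write $[X]$ for the weak limit of $\sigma X$, and let $\beta\ne\alpha$. Each of $\sigma_1$, $\sigma_2$, $\sigma_1\sigma_2$ changes sign under some one-cell shift. By \eqref{eq:H1}, such a shift changes a product of two components of $\bar v$ and $z$ by $O(h)$ in $L^1_{\rm loc}$. Any such product therefore tends weakly to zero when multiplied by one of these patterns. Insert $v_\lambda=\bar v_\lambda+\sigma_\lambda z_\lambda$ and use the strong convergence of $z$. This yields
\begin{equation}\label{eq:prod}
[\rho(c\cdot v)^2]=2c_\alpha s_\alpha\,(c\cdot u).
\end{equation}

If $c_\alpha=0$, then $\sigma^{n+1}(x')=-\sigma^n(x)$, and \eqref{eq:tr} reads
\[
(\sigma g_c)^{n+1}(x')+(\sigma g_c)^n(x)=-h\,\sigma^n(k_c^*-k_c)^n(x).
\]
Testing shows first that $[g_c]=0$. Testing again after division by $h$, with nodal values of the test function, shows that $\sigma g_c/h\to\frac\omega2K^\alpha_c$ in distributions. In particular $[r]=[m_\beta]=0$.

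If $c_\alpha\ne0$, then $\sigma^{n+1}(x')=\sigma^n(x)$. As in Step 1 we get
\[
K_c^\alpha=-\tfrac3\omega\,c_\alpha\,c\cdot\nabla s_\alpha\qquad(c_\alpha\neq0).
\]
To find $K_0^\alpha$, multiply the identity $(g_{e_\beta}+g_{-e_\beta}-2g_0)/h=9\rho v_\beta^2+k_{e_\beta}+k_{-e_\beta}-2k_0$ by $\sigma$. By \eqref{eq:prod}, the quantity $X=K^\alpha_{e_\beta}+K^\alpha_{-e_\beta}-2K^\alpha_0$ satisfies $\frac\omega2X=X$. So $X=0$. Now $\sum_cw_cK_c^\alpha=0$ becomes $\frac23K_0^\alpha-\frac1\omega\p_\alpha s_\alpha=0$.

For $c_\alpha\neq0$ we have $\sigma^n(x)=\sigma^{n-1}(x')=-\sigma^n(x')=-\sigma^{n-1}(x)$. Thus \eqref{eq:J} gives
\[
1_cJ_c\wk4\omega K_0^\alpha+2[G_c]+2[G_{-c}]=72\,c_\alpha s_\alpha(c\cdot u)+2(2-\omega)\big(K_c^\alpha+K^\alpha_{-c}-2K^\alpha_0\big).
\]
The limit is identified in the interior, and the $L^2$ bound extends the convergence to the wall. Multiplying by $\frac18w_cc_\alpha c$ and summing gives the flux
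\[
s_\alpha(u+2u_\alpha e_\alpha)-\tfrac{2-\omega}{6\omega}\big(\nabla s_\alpha+2\p_\alpha s_\alpha e_\alpha+\tfrac32\p_\alpha s_\alpha e_\alpha\big).
\]
Passing to the limit in \eqref{eq:bal2} proves \eqref{eq:fp} for smooth $\varphi$. The flux lies in $L^2_{\rm loc}L^2$, so the general case follows by density.
\end{proof}

The drift in \eqref{eq:fp} is not solenoidal, and it can feed the $L^2$ norm of $s_\alpha$. We therefore work in $L^1$, with a logarithmic test function as in \cite{Na}.

\begin{lemma}\label{lem:liou}
If $\mathcal I=\R$, or if $\mathcal I=[0,\infty)$ and $s(0)=0$, then $s=0$.
\end{lemma}

\begin{proof}
Write $y=s_\alpha$. For $\lambda>0$ put $\psi(y)=|y|-\lambda\log(1+|y|/\lambda)$ and $\Gamma(y)=\operatorname{sgn}(y)\log(1+|y|/\lambda)$. Then $\psi''=\lambda(|y|+\lambda)^{-2}=\lambda(\Gamma')^2$ and $y^2\psi''\le\lambda$. Since $\p_ty\in L^2_{\rm loc}(H^1)'$, we may test \eqref{eq:fp} with $\psi'(y)$. Young's inequality and $u\in L^\infty L^2$ give
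\begin{equation}\label{eq:log}
\frac d{dt}\int\psi(y)\le-\frac{\nu\lambda}2\|\nabla\Gamma(y)\|_{L^2(\Omega)}^2+C\lambda .
\end{equation}
Letting $\lambda\to0$ shows that $\|y(t)\|_1$ is nonincreasing. This settles the case $s(0)=0$.

Let $\mathcal I=\R$, and suppose $\|y(t_0)\|_1=b>0$. For $t\le t_0$ we have $\|y(t)\|_1\ge b$, $\int y=0$ and $\|y(t)\|\le C$. Put $\theta=b/(4|\Omega|)$. Then both sets $\{y>\theta\}$ and $\{y<-\theta\}$ have measure at least $(b/4C)^2$. By Poincar\'e's inequality,
\[
\|\nabla\Gamma(y)\|_{L^2(\Omega)}^2\ge b'\log^2(1+\theta/\lambda),
\]
with $b'>0$ independent of $t$ and $\lambda$. For a small fixed $\lambda$, the right side of \eqref{eq:log} is thus below a negative constant on $(-\infty,t_0]$. This contradicts $0\le\int\psi(y)\le\|y\|_1\le C$.
\end{proof}

\begin{lemma}\label{lem:ns}
If $s=0$, then $u$ is a weak solution of \eqref{eq:ns}. Moreover $Pm(t_h)\wk u(t)$ in $\bH$ whenever $t_h\to t$ in $\mathcal I$.
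\end{lemma}

\begin{proof}
Let $\varphi$ be a vector and $\phi$ a scalar test function in $\Omega$. Apply \eqref{eq:stream}, expand the test functions at $x+hc$, and use \eqref{eq:g}. This gives
\begin{align}
\tau^{-1}\ip{m^{n+1}-m^n}\varphi&=\tfrac1{3h}\ip r{\dv\varphi}+\Big\langle\rho v\otimes v+\sum_cw_c\,c\otimes c\,k_c^*,\nabla\varphi\Big\rangle\notag\\
&\qquad+\tfrac16\ip m{\Delta\varphi+2\nabla\dv\varphi}+\ip{F_h}\varphi+O(h),\label{eq:mom}\\
\tau^{-1}\ip{r^{n+1}-r^n}\phi&=\tfrac1h\ip m{\nabla\phi}+O(1),\label{eq:mass}
\end{align}
with remainders measured in $L^2_{\rm loc}(\mathcal I)$.

Let $\dv\varphi=0$. Then the singular term in \eqref{eq:mom} vanishes, so $\ip m\varphi$ converges locally uniformly in time. By Lemma~\ref{lem:stag},
\[
\sum_cw_c\,c\otimes c\,k_c^*\wk-\tfrac{1-\omega}{3\omega}(\nabla u+\nabla u^{T}),\qquad\tfrac{1-\omega}{3\omega}+\tfrac16=\nu .
\]
Sound waves may prevent strong convergence of $v$, but they contribute only a gradient to the convective term. This is shown in Appendix~\ref{app:ac}. Hence \eqref{eq:mom} passes to the weak form of \eqref{eq:ns}.
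\end{proof}

\begin{lemma}\label{lem:def}
There is $\kappa=\kappa(\Omega,\omega)>0$ with the following property. Suppose $s=0$. Let $t^1_h\le t^2_h$ converge to $t_1,t_2\in\mathcal I$, and put $\Delta_i=\limsup_h\|g(t^i_h)-3c\cdot u(t_i)\|^2$. Then
\[
\Delta_2\le e^{-\kappa(t_2-t_1)}\Delta_1 .
\]
\end{lemma}

\begin{proof}
We compare two energy balances, as in the energy method for attractors \cite{Ro}. Shift time so that $t_1=0$, and let $\kappa\le1$. Pass to a subsequence that realizes $\Delta_2$ and on which the following limits exist:
\[
\mathfrak E=\lim\int_{t^1_h}^{t^2_h}e^{\kappa t}\|g-3c\cdot u\|^2dt,\qquad\mathfrak D=\lim\int_{t_h^1}^{t_h^2}e^{\kappa t}\|k-K\|^2dt .
\]

We claim that $\mathfrak E\le C_0\mathfrak D$. This is trivial if $t_2=t_1$. Otherwise take a solenoidal $\varphi\in C_c^\infty((t_1,t_2)\times\Omega)^2$, and put $K^\varphi_c=-\frac3\omega\,c\otimes c:\nabla\varphi$. Then
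\[
3c\cdot\big(\varphi^{n+1}(x')-\varphi^n(x)\big)=h\big((1-\omega)K^\varphi_c-K^\varphi_c\big)+O(h^2),
\]
and $\varphi$ vanishes near the cut links. By \eqref{eq:xi}, $(a,v-\varphi)$ is linked with $Q=C_0|k-K^\varphi|+o(1)$, where $o(1)$ is measured in $L^2_{\rm loc}L^2$. The means in \eqref{eq:poin} tend to zero by \eqref{eq:means} and \eqref{eq:hyp}. Also $g=a+3c\cdot v+o(1)$ in $L^2_{\rm loc}L^2$. Apply \eqref{eq:poin}, let $h\to0$, and then let $\varphi\to u$ in $L^2\bV$. The claim follows.

The amplitude tends to zero, so $\Theta\to0$ in $L^1_{\rm loc}L^1$. For the same reason, and by Lemma~\ref{lem:ns},
\[
2E(t_h)-3\|u(t)\|^2=\|g(t_h)-3c\cdot u(t)\|^2+o(1)\qquad\text{whenever }t_h\to t.
\]
The formula for $K$ gives $\gamma\|K\|^2=3\nu\|\nabla u\|^2$. So the energy equality for $u$ reads
\[
\frac d{dt}\,\frac32\|u\|^2+\gamma\|K\|^2=3\int F\cdot u .
\]
Multiply this and \eqref{eq:ent} by $2e^{\kappa t}$, integrate, and subtract. Since $k\wk K$, we obtain
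\[
e^{\kappa t_2}\Delta_2-\Delta_1\le\kappa\,\mathfrak E-2\gamma\,\mathfrak D .
\]
The right side is nonpositive for $\kappa=\min(1,2\gamma/C_0)$.
\end{proof}

\begin{theorem}\label{thm:conv}
Let Assumption~\ref{ass} hold, $\omega\in(0,2)$ and $F\in L^2(\Omega)^2$. Let the initial data satisfy \eqref{eq:hyp}.
\begin{itemize}
\item[(a)] Suppose $m^0\wk u_0$ and $\sigma^0_\alpha m^0_\alpha\wk0$ weakly in $L^2$, and let $u(t)=\Phi_tPu_0$. Then, for every $T$, $v\wk u$ in $L^2((0,T)\times\Omega)$ and
\[
\limsup_{h\to0}\sup_{0\le t\le T}e^{\kappa t}\|g(t)-3c\cdot u(t)\|^2\le\limsup_{h\to0}\|g^0-3c\cdot Pu_0\|^2 .
\]
In particular, if $u_0\in\bH$ and $g^0\to3c\cdot u_0$ in $L^2$, then $v\to u$ in $L^\infty(0,T;L^2)$.
\item[(b)] For all $\varepsilon,T>0$ there are $h_0,t_0>0$ such that, for $h<h_0$ and $t\ge t_0$, some $u_*\in\cA$ satisfies
\[
\sup_{0\le t'\le T}\|v(t+t')-\Phi_{t'}u_*\|<\varepsilon .
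\]
In particular, $\limsup_{t\to\infty}\operatorname{dist}_{L^2}(v(t),\cA)\to0$ as $h\to0$.
\item[(c)] Let $T_h\to\infty$. The probability measures $\pi_h=T_h^{-1}\int_0^{T_h}\delta_{v(t)}\,dt$ on $L^2$ are tight. Every weak limit is supported on $\cA$ and invariant under $\Phi_t$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take $\mathcal I=[0,\infty)$. Lemmas~\ref{lem:stag} and~\ref{lem:liou} give $s=0$. By Lemma~\ref{lem:ns} and uniqueness, every subsequential limit is $\Phi_tPu_0$. Apply Lemma~\ref{lem:def} with $t_h^1=0$ and an arbitrary convergent sequence $t^2_h\in[0,T]$.

(b) If the claim fails, it fails along some $h\to0$ and $t=t_h\to\infty$. Place the origin of time at the step containing $t_h$, so that $\mathcal I=\R$. Then $s=0$ by Lemma~\ref{lem:liou}. By Lemma~\ref{lem:ns}, $u$ is a complete bounded trajectory, so it lies in $\cA$. In Lemma~\ref{lem:def}, $\Delta_1\le C$ for every $t_1$. Letting $t_1\to-\infty$ gives $\Delta_2=0$ for every convergent sequence $t^2_h$. Hence $v\to u$ in $L^2$, uniformly on bounded time intervals. This is a contradiction.

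(c) Each $\pi_h$ has finite support. By (b), the mass of $\pi_h$ outside any neighborhood of the compact set $\cA$ tends to zero. This gives tightness and the support property. Let $\Psi$ be bounded and continuous on $L^2$, and let $t'>0$. By (b) and the compactness of $\cA$,
\[
\Psi(\Phi_{t'}Pv(t))-\Psi(v(t+t'))\to0\qquad\text{as }h\to0\text{ and }t\to\infty .
\]
Averaging over $t\in(0,T_h)$ gives $\int\Psi\circ\Phi_{t'}P\,d\pi_h-\int\Psi\,d\pi_h\to0$. So every limit is invariant.
\end{proof}

\begin{remark}
Let $u_0\in L^2(\Omega)^2$ be arbitrary. Start from the equilibrium with $\rho=1$ and with $v^0$ equal to the cell averages of $u_0$. Then $h\|v^0\|_\infty\to0$, because $|u_0|^2$ is uniformly integrable, and $g^0\to3c\cdot u_0$ in $L^2$. So all hypotheses of both theorems hold. This covers impulsive starts. If $u_0\in\bH$ and $\cA$ is a single point, then (a) and (b) give convergence uniformly on $[0,\infty)$.
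\end{remark}

\begin{remark}
The condition $I^0_\alpha\to0$ is necessary for (b). Indeed $\sigma_\alpha\wk0$, so $\int\sigma_\alpha u_\alpha\to0$ uniformly for $u\in\cA$. On the other hand, $I^n_\alpha$ stays within $C\tau$ of $I^0_\alpha$ by \eqref{eq:inv}.
\end{remark}

\section{Discussion and Conclusion}

The unmodified D2Q9 scheme with bounce-back is stable for all time at finite energy. It also captures the attractor and the stationary statistics of planar flow, in the sense of Theorem~\ref{thm:conv}. The stabilizing terms that are built into the nonlocal model of \cite{DS} need not be added here, because the collision already supplies them.

The results have three limitations. First, the thresholds $\eta_0$ and $h_0$ depend on $\omega$, $F$ and the energy, and they are not explicit. Nothing is claimed as $\omega\to2$ on a fixed mesh. Second, we obtain no convergence rate. Parts (b) and (c) also do not assert that every point of $\cA$, or every invariant measure, is reached. Third, the proof is two-dimensional. Lemma~\ref{lem:smooth} uses $h\|g\|_\infty\le\|g\|$, whereas in three dimensions a disturbance of order one at a single node has norm of order $h^{1/2}$. We do not know whether the analogue of Theorem~\ref{thm:stab} holds there.

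\appendix

\section{Proof of Lemma~\ref{lem:ineq}}\label{app:ineq}

(i) Use Fourier series on $h\Z^2$, and let $\zeta_\alpha$ be the symbol of the shift by $he_\alpha$. Put $P_{\alpha\beta}=(\zeta_\beta-1)\hat X_\alpha$. The directions $e_1$ and $e_2$ control $P_{11}$ and $P_{22}$. The direction $e_1+e_2$ controls
\[
(\zeta_1\zeta_2-1)(\hat X_1+\hat X_2)=P_{12}+P_{21}+\zeta_2P_{11}+\zeta_1P_{22}.
\]
Since $P_{12}P_{21}=P_{11}P_{22}$, we have $|P_{12}|^2+|P_{21}|^2\le|P_{12}+P_{21}|^2+2|P_{11}P_{22}|$. This bounds $\|\nabla_hX\|$. The support of $X$ is bounded, so summing along lattice lines bounds $\|X\|$.

(ii) We follow the slicing proof of Ladyzhenskaya's inequality. For a lattice line $l$ of direction $c$, put
\[
G_c(l)=h\sum_{x\in l\cap\Omega_h}\Big(|X(x)|^2+Q(x)\big(|X(x)|+|X(x')|\big)\Big).
\]
Then $h\sum_lG_c(l)\le\|X\|^2+2\|X\|\|Q\|$. Let $l_c(x)$ be the line through $x$. If $c$ is free at $x$, compare $|c\cdot X(x)|^2$ with its average over the free segment. This gives $|c\cdot X(x)|^2\le C_0G_c(l_c(x))$.

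At most one of the four directions has $|c\cdot X(x)|<|X(x)|/3$. So at least two free directions satisfy the opposite inequality, and
\[
|X(x)|^4\le C_0\sum_{c\ne\tilde c}G_c(l_c(x))\,G_{\tilde c}(l_{\tilde c}(x)).
\]
Two nonparallel lines share at most one node. Summing over $x$ proves (ii).

(iii) Otherwise there is a sequence $h\to0$ with $\|X\|=1$ and $q+|\int X|\to0$. A subsequence converges in $L^2_{\rm loc}(\Omega)$ to a constant, since $\Omega$ is connected. The $L^4$ bound makes the convergence strong in $L^2(\R^2)$. The constant then has zero mean and nonzero norm, which is impossible.

\section{Sound waves and the convective term}\label{app:ac}

Suppose $s=0$, and let $\varphi$ be a solenoidal test field with compact support in space and time. We show that $\iint\rho v\otimes v:\nabla\varphi\to\iint u\otimes u:\nabla\varphi$. The argument is the local method of Lions and Masmoudi \cite{LM}.

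Let $\phi_\varepsilon$ be a spatial mollifier. Put $m_\varepsilon^n(x)=\ip{m^n}{\phi_\varepsilon(x-\cdot)}$, define $r_\varepsilon$ likewise, and interpolate both linearly in time. We have $z\to0$ strongly, and $\nabla_h\bar v$ is bounded in $L^2_{\rm loc}L^2$. So, near the support of $\varphi$,
\[
\limsup_{h\to0}\|v-m_\varepsilon\|_{L^2L^2}\le C\varepsilon .
\]
It therefore suffices to treat $m_\varepsilon\otimes m_\varepsilon$ for fixed $\varepsilon$.

By \eqref{eq:mom} and \eqref{eq:mass},
\[
h\p_tm_\varepsilon+\tfrac13\nabla r_\varepsilon=O(h),\qquad h\p_tr_\varepsilon+\dv m_\varepsilon=O(h)
\]
in $L^2_tC^j_x$, for every $j$. Thus $\p_t\curl m_\varepsilon$ is bounded in these spaces, and $\curl m_\varepsilon$ converges uniformly to $\curl u_\varepsilon$, where $u_\varepsilon=u*\phi_\varepsilon$. Moreover,
\begin{align*}
\dv(m_\varepsilon\otimes m_\varepsilon)&=(\curl m_\varepsilon)(-m_{\varepsilon,2},m_{\varepsilon,1})+\tfrac12\nabla|m_\varepsilon|^2+m_\varepsilon\dv m_\varepsilon,\\
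m_\varepsilon\dv m_\varepsilon&=-h\p_t(r_\varepsilon m_\varepsilon)-\tfrac16\nabla r_\varepsilon^2+O(h).
\end{align*}
When tested with $\varphi$, only the curl term survives. It is the product of a strongly and a weakly convergent factor, so it converges. Since $\dv u_\varepsilon=0$, the first identity applied to $u_\varepsilon$ identifies the limit with $\dv(u_\varepsilon\otimes u_\varepsilon)$ tested with $\varphi$. Finally let $\varepsilon\to0$.

\end{document}
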